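\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fp}{{\mathfrak p}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cl}{Cl}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\baselineskip=17pt

\begin{center}
{\bf THE DIOPHANTINE EQUATION} $bX^{2}+1=dY^{4}$
{\bf AND THE CLASS NUMBERS OF REAL CYCLOTOMIC FIELDS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5.0mm}

\begin{quote}
{\footnotesize Chen and Voutier solved the equation of the title for $b=1$.
For general $b$ and $d \geq 2$, a second solution in positive integers either
belongs to a known list or comes from the $p$-th power of the fundamental
solution of $bX^{2}+1=dY^{2}$, for a prime $p \geq 19$ with
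$p \equiv 3 \bmod 4$. We prove, for all $b$ and $d$ at once, that the latter is
impossible whenever $\bbQ(\cos (2\pi/p))$ has odd class number, and also whenever
$p<1000$. The proof attaches a unit of this field to a solution and computes its
norm $2$-adically.}
\end{quote}

\section{Introduction}

We are concerned here with the solutions in positive integers of
\begin{equation}
\label{eq:main}
bX^{2}+1=dY^{4},
\end{equation}
where $b \geq 1$ and $d \geq 2$ are integers. For $b=1$ they were determined by
the hypergeometric method.

\begin{theorem}[Chen and Voutier \cite{CV}]
\label{thm:CV}
For $d \geq 3$, there is at most one pair of positive integers $(x,y)$ with
$x^{2}+1=dy^{4}$. For such a pair, $(x,y^{2})$ is the fundamental solution of
$X^{2}+1=dY^{2}$.
\end{theorem}

For arbitrary $b$, Akhtari \cite{Akh} proved that (\ref{eq:main}) has at most two
solutions. What remains is to say when there are two. For an integer $t \geq 1$
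and odd $k \geq 1$, put
\begin{displaymath}
V_{k}(t)=\frac{\tau^{k}+\tau^{-k}}{\tau+\tau^{-1}},
\hspace{5mm} \mbox{where } \tau=\sqrt{t}+\sqrt{t+1}.
\end{displaymath}
This is a polynomial in $t$ of degree $(k-1)/2$ with integer coefficients. As we
recall in Section~4, a second solution of (\ref{eq:main}) gives a square value of
$V_{k}(t)$ with $k>1$. The known examples are $V_{3}(m^{2}+m)=(2m+1)^{2}$ and
$V_{7}(1)=13^{2}$, and Conjecture~1.1 of Togb\'e, Voutier and Walsh \cite{TVW}
amounts to saying that there are no others. Theorem~\ref{thm:CV} confirms this
when $t>1$ is a square. It also holds when $t+1$ is a square \cite{BW} and when
$t=m^{2}+m$ \cite{BTW}. See \cite{Walsh} for a recent discussion.

The strongest statement valid for every $t$ appears to be the following one. It
builds on \cite{TVW} and \cite{Akh}, and is recorded in the proof of the main
theorem of \cite{TV}, where $V_{2n+1}(t)$ is written $t_{n}(4t+2)$.

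\begin{theorem}[Tzanakis and Voutier \cite{TV}]
\label{thm:TV}
If $k>3$ and $V_{k}(t)$ is a square, then $k$ is a prime congruent to $3$
modulo $4$, and either $(k,t)=(7,1)$ or $k \geq 19$.
\end{theorem}

For $k \equiv 3 \bmod 4$ and general $t$, the hypergeometric method has no initial
approximation to start from. The indices $7$ and $11$ were settled individually,
by computations on curves of genus one and two (see \cite[Section~2]{Akh} and
\cite{BT}).

We give an argument which treats the curves $Y^{2}=V_{p}(t)$ uniformly in $p$.
Let $\zeta=e^{2\pi i/p}$, let $\Cl$ be the class group of
$\bbQ(\zeta+\zeta^{-1})$ and let $h_{p}^{+}$ be its order.

\begin{theorem}
\label{thm:A}
Let $p \geq 5$ be a prime which satisfies one of the following conditions.

\noindent
{\rm (a)} The class number $h_{p}^{+}$ is odd or, more generally, the automorphism
$\zeta \mapsto \zeta^{2}$ acts trivially on $\Cl/\Cl^{2}$.

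\noindent
{\rm (b)} $p<1000$.

Then $V_{p}(t)$ is not a square for any integer $t \geq 1$, with the single
exception $V_{7}(1)=13^{2}$.
\end{theorem}

The class number is odd for $82$ of the $87$ primes $p \equiv 3 \bmod 4$ below
$1000$. For the other five we use a criterion, Theorem~\ref{thm:crit} below, which
allows $h_{p}^{+}$ to be even. Part~(b) relies on the published tables of the
$2$-part of $h_{p}^{+}$.

In Section~4 we deduce the following result for (\ref{eq:main}).

\begin{theorem}
\label{thm:B}
Suppose that $(\ref{eq:main})$ has two solutions $(x_{1},y_{1})$ and
$(x_{2},y_{2})$ in positive integers, with $y_{1}<y_{2}$. Then $(x_{1},y_{1}^{2})$
is the fundamental solution of $bX^{2}+1=dY^{2}$ and
\begin{displaymath}
x_{2}\sqrt{b}+y_{2}^{2}\sqrt{d}
={\left( x_{1}\sqrt{b}+y_{1}^{2}\sqrt{d} \right)}^{p},
\end{displaymath}
where one of the following holds:

\noindent
{\rm (i)} $p=3$ and $bx_{1}^{2}=m^{2}+m$ for an integer $m$;

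\noindent
{\rm (ii)} $p=7$ and $(b,d)=(1,2)$;

\noindent
{\rm (iii)} $p>1000$ is a prime, $p \equiv 3 \bmod 4$ and $h_{p}^{+}$ is even.
\end{theorem}

The conjecture asserts that (iii) never occurs, and Theorem~\ref{thm:CV} shows this
when $b$ is a square. We have not been able to exclude (iii) in general, so the
full conjecture remains open.

The proof runs as follows. A square value of $V_{p}$ produces an unramified
extension of $\bbQ(\zeta+\zeta^{-1})$ of degree at most two. Under
hypothesis~(a) this leads to a unit of $\bbQ(\zeta+\zeta^{-1})$, which we can
expand as a $2$-adic power series in $t$ or $t+1$. The fact that its norm is $1$
is then a strong enough equation to determine $t$.

The use of a class number hypothesis goes back to Kummer, and Bremner and Tzanakis
\cite{BT} factorise the same polynomials over these fields for small $p$. Our unit
is of the type introduced by Siegel \cite{Siegel} for hyperelliptic equations, and
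the last step is a form of Skolem's method. Triantafillou \cite{Tri} has used the
norm in a similar way for the unit equation.

\section{Preliminaries}

\noindent
{\bf Notation.} In this section $p \geq 7$ is a prime with $p \equiv 3 \bmod 4$.
We write $\nu$ for the $2$-adic valuation and put
\begin{displaymath}
n=\frac{p-1}{2}, \hspace{5mm} A=\frac{p+1}{4}, \hspace{5mm} w=\nu(p+1).
\end{displaymath}
The field $K=\bbQ(\zeta+\zeta^{-1})$ is cyclic of odd degree $n$. Let $\cO$ be its
ring of integers and $\fp$ the prime with $\fp^{n}=p\cO$. For $p \nmid j$, let
$\sigma_{j}$ be the automorphism $\zeta \mapsto \zeta^{j}$. The automorphisms of
$K$, its norm $N$ and its trace $\Tr$ all extend to $R=\cO \otimes \bbZ_{2}$, which
is the product of the completions of $\cO$ at the primes above $2$.

With indices read modulo $p$, put
\begin{displaymath}
\eta_{j}=\zeta^{j}+\zeta^{-j}, \hspace{5mm} \mu_{j}=\zeta^{j}-\zeta^{-j},
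\hspace{5mm} \alpha_{j}=\eta_{j}^{2}+4t=\mu_{j}^{2}+4(t+1).
\end{displaymath}
If $p \nmid ij$, then $\eta_{j}$ is a unit of $\cO$, the product $\mu_{i}\mu_{j}$
lies in $\cO$ and generates $\fp$, and $N(\mu_{j}^{2})=-p$.

We call an integer $g$ {\em suitable} if it is a power of $2$,
$g \not\equiv \pm 1 \bmod p$, and $\sigma_{g}$ acts trivially on $\Cl/\Cl^{2}$.

\vspace{3.0mm}

If $z=\tau^{2}$, then $z+z^{-1}=4t+2$, and so
\begin{equation}
\label{eq:norm}
V_{p}(t)=z^{-n}\,\frac{z^{p}+1}{z+1}
=\prod_{j=1}^{n} \left( z+z^{-1}+\eta_{2j} \right)
=\prod_{j=1}^{n} \alpha_{j}=N(\alpha_{1}).
\end{equation}

\begin{lemma}
\label{lem:descent}
Suppose that $V_{p}(t)$ is a square.

\noindent
{\rm (i)} The $\alpha_{j}$ with $p \nmid j$ are prime to $\fp$.

\noindent
{\rm (ii)} If $t$ is odd, then $p \equiv 7 \bmod 8$.

\noindent
{\rm (iii)} If $g$ is suitable, then $\alpha_{1}\alpha_{g}$ is a square in $K$.
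\end{lemma}

\begin{proof}
(i) If $\fp \mid \alpha_{j}$, then $p \mid t+1$. As $n>1$, the prime $\fp$ then
divides $\alpha_{j}=\mu_{j}^{2}+4(t+1)$ exactly once. So $p$ divides $V_{p}(t)$
exactly once, which is impossible.

(ii) For odd $t$, (\ref{eq:norm}) gives $V_{p}(t) \equiv N(\mu_{1}^{2})=-p \bmod 8$.

(iii) If $i \not\equiv \pm j \bmod p$, then
$\alpha_{i}-\alpha_{j}=\mu_{i+j}\mu_{i-j}$ generates $\fp$. By (i), the factors
$\alpha_{1},\ldots,\alpha_{n}$ in (\ref{eq:norm}) are therefore pairwise coprime,
and $\alpha_{1}\cO$ is the square of an ideal. Hence $K(\sqrt{\alpha_{1}})/K$ is
unramified at the odd primes. It is unramified above $2$, being the splitting field
of $X^{2}-\eta_{1}X-t$, whose discriminant $\alpha_{1}$ is prime to $2$. It is
unramified at infinity because $\alpha_{1}$ is totally positive.

By class field theory, this extension corresponds to a character
$\chi \colon \Cl \rightarrow \{ \pm 1 \}$, possibly trivial. Its conjugate
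$K(\sqrt{\alpha_{g}})$ corresponds to $\chi \circ \sigma_{g}^{-1}=\chi$. The two
fields are thus equal.
\end{proof}

To treat both parities of $t$ together, we put
\begin{displaymath}
(s,\rho_{j})=
\begin{cases}
(t,\eta_{j}) & \mbox{if $t$ is even,} \\
(t+1,\mu_{j}) & \mbox{if $t$ is odd.}
\end{cases}
\end{displaymath}
Then $s$ is a positive even integer and $\alpha_{j}=\rho_{j}^{2}+4s$. For
$p \nmid ij$, the product $\rho_{i}\rho_{j}$ is a unit of $R$. Since
$(1+4X)^{1/2} \in 1+2X\bbZ[[X]]$, the series
\begin{displaymath}
G(X)=\rho_{1}\rho_{g}
{\left( 1+\frac{4X}{\rho_{1}^{2}} \right)}^{1/2}
{\left( 1+\frac{4X}{\rho_{g}^{2}} \right)}^{1/2},
\hspace{5mm}
B(X)=\rho_{1}^{2}+\rho_{g}^{2}+8X+2G(X)
\end{displaymath}
have coefficients in $R$, and so converge at $X=s$.

The next lemma is the central step. A square root of $\alpha_{1}\alpha_{g}$ has an
unknown sign at $\fp$ and at each prime above $2$. Taking $g$ to be a power of $2$
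allows us to fix all these signs at once.

\begin{lemma}
\label{lem:unit}
If $V_{p}(t)$ is a square and $g$ is suitable, then $B(s)$ is a unit of $\cO$ of
norm $1$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the restriction of $\sigma_{g}$ to $K$. Its order $r$ divides $n$
and so is odd. For $x \in R$, put $M(x)=x \, \sigma(x) \cdots \sigma^{r-1}(x)$.

By Lemma~\ref{lem:descent}(iii), there is $\gamma \in \cO$ with
$\gamma^{2}=\alpha_{1}\alpha_{g}$. Then $M(\gamma)=\pm M(\alpha_{1})$ in the field
$K$. As $r$ is odd, we may choose the sign of $\gamma$ so that
\begin{equation}
\label{eq:sign}
M(\gamma)=M(\alpha_{1}).
\end{equation}

The automorphism $\sigma$ acts trivially on $\cO/\fp$. Hence
$\gamma^{2} \equiv \alpha_{1}^{2}$ and $\gamma^{r} \equiv \alpha_{1}^{r}$
modulo $\fp$, which gives $\gamma \equiv \alpha_{1} \bmod \fp$. So
$\beta=\alpha_{1}+\alpha_{g}+2\gamma$ is congruent to $4\alpha_{1}$ and is prime
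to $\fp$. On the other hand,
\begin{displaymath}
\beta \, (\alpha_{1}+\alpha_{g}-2\gamma)=(\alpha_{1}-\alpha_{g})^{2}
\end{displaymath}
generates $\fp^{2}$. Thus $\beta$ is a unit. It is totally positive, because
$\alpha_{1}\beta=(\alpha_{1}+\gamma)^{2}$, and so $N(\beta)=1$.

It remains to prove that $\gamma=G(s)$, for then $\beta=B(s)$. We have
$g^{r} \equiv \pm 1 \bmod p$. If $t$ is odd, then $p \equiv 7 \bmod 8$, so $g$ is a
quadratic residue and $g^{r} \equiv 1 \bmod p$. For either parity of $t$, it follows
that $\rho_{g^{r}}=\rho_{1}$, and hence that $M(\rho_{1}\rho_{g})=M(\rho_{1}^{2})$.
Now $G(s)=\rho_{1}\rho_{g} \, \delta \, \sigma(\delta)$ with
$\delta=(1+4s/\rho_{1}^{2})^{1/2} \in R$, so that
\begin{displaymath}
G(s)^{2}=\alpha_{1}\alpha_{g}
\hspace{5mm} \mbox{and} \hspace{5mm}
M(G(s))=M(\rho_{1}^{2}\delta^{2})=M(\alpha_{1}).
\end{displaymath}

By (\ref{eq:sign}), the element $e=\gamma/G(s)$ of $R$ satisfies $e^{2}=1$ and
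$M(e)=1$. Its component at each prime above $2$ is $\pm 1$. Since $\sigma$ is a
power of the Frobenius automorphism at $2$, it fixes each of these primes, and so
$\sigma(e)=e$. Therefore $e=e^{r}=M(e)=1$.
\end{proof}

We now turn this into an equation for $s$. For $i,j,k \geq 0$, put
\begin{displaymath}
T_{ij}=\Tr \left( \rho_{1}^{-2i-1}\rho_{g}^{-2j-1} \right)
\hspace{3mm} \mbox{and} \hspace{3mm}
a_{k}=\frac{(-1)^{k}}{k+1} \sum_{i+j=k} \binom{2i}{i}\binom{2j}{j} T_{ij}.
\end{displaymath}
In particular, $a_{0}=T_{00}$ and $a_{1}=-T_{10}-T_{01}$. If $S(i)$ is the sum of
the binary digits of $i$, then $\nu \binom{2i}{i}=S(i)$ and
$S(i)+S(j) \geq S(i+j) \geq \nu(i+j+1)$. Consequently
\begin{equation}
\label{eq:ak}
\nu(a_{k}) \geq \min_{i+j=k} \nu(T_{ij}) \geq 0.
\end{equation}

\begin{lemma}
\label{lem:series}
If $V_{p}(t)$ is a square and $g$ is suitable, then, in $\bbZ_{2}$,
\begin{equation}
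\label{eq:series}
4s \sum_{k=0}^{\infty} a_{k}s^{k}=
\begin{cases}
0 & \mbox{if $t$ is even,} \\
-\log (-p) & \mbox{if $t$ is odd.}
\end{cases}
\end{equation}
In the second case the right-hand side has valuation $w$.
\end{lemma}

\begin{proof}
We have $B(0)=(\rho_{1}+\rho_{g})^{2}$ and
$\rho_{1}+\rho_{g}=\rho_{(g+1)/2} \, \eta_{(g-1)/2}$, the halves being taken
modulo $p$. So $B(0)$ is a unit of $R$, whose norm is $1$ if $t$ is even and $-p$
if $t$ is odd. Moreover, $B(X)/B(0) \in 1+4XR[[X]]$, so its logarithm lies in
$R[[X]]$ and may be evaluated at $s$.

Differentiating $G^{2}=(\rho_{1}^{2}+4X)(\rho_{g}^{2}+4X)$ gives
$GG'=2(\rho_{1}^{2}+\rho_{g}^{2}+8X)$. Hence
\begin{displaymath}
\frac{B'(X)}{B(X)}=\frac{4}{G(X)}
=4 \sum_{i,j \geq 0} \binom{2i}{i}\binom{2j}{j}
\rho_{1}^{-2i-1}\rho_{g}^{-2j-1}(-X)^{i+j}.
\end{displaymath}
We integrate, put $X=s$ and take the trace. This shows that the left-hand side of
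(\ref{eq:series}) equals $\log N(B(s)/B(0))$, and Lemma~\ref{lem:unit} gives
(\ref{eq:series}). Finally, if $t$ is odd, then $-p=1-(p+1)$ with $w \geq 3$, so
$\nu(\log(-p))=w$.
\end{proof}

The remaining lemmas concern the traces $T_{ij}$. Let $c(g)$ be the number of
integers $k$ with
\begin{displaymath}
1 \leq k \leq n, \hspace{5mm} \cos \frac{2\pi k}{p}<0
\hspace{5mm} \mbox{and} \hspace{5mm} \cos \frac{2\pi gk}{p}<0.
\end{displaymath}
The first two conditions say that $A \leq k \leq n=2A-1$.

\begin{lemma}
\label{lem:first}
If $p \nmid g$, then $\Tr ( \eta_{1}^{-1}\eta_{g}^{-1} )=p \, c(g)-2A^{2}$.
For either parity of $t$, we have $a_{0} \equiv c(g) \bmod 2$.
\end{lemma}

\begin{proof}
From $\eta_{i}\eta_{j}=\eta_{i+j}+\eta_{i-j}$ we get
\begin{displaymath}
\eta_{1} \sum_{i=1}^{A} \eta_{4i-2}
=(\eta_{1}+\eta_{3}+\cdots+\eta_{p-2})+\eta_{p}=-1+2=1.
\end{displaymath}
Putting $k=n+1-i$, so that $4k \equiv -(4i-2) \bmod p$, we obtain
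\begin{equation}
\label{eq:inverse}
\eta_{1}^{-1}=\sum_{i=1}^{A} \eta_{4i-2}=\sum_{k=A}^{2A-1} \eta_{4k}.
\end{equation}
Also, for $p \nmid ij$,
\begin{equation}
\label{eq:orth}
\Tr(\eta_{i}\eta_{j})=
\begin{cases}
p-2 & \mbox{if $i \equiv \pm j \bmod p$,} \\
-2 & \mbox{otherwise.}
\end{cases}
\end{equation}
The formula follows on multiplying (\ref{eq:inverse}) by its image under
$\sigma_{g}$. For the congruence, note that
$\mu_{1}\mu_{g}=\eta_{g+1}-\eta_{g-1} \equiv \eta_{1}\eta_{g} \bmod 2\cO$.
\end{proof}

\begin{lemma}
\label{lem:powers}
Suppose that $w \geq 4$. Put $\theta=\eta_{1}^{-1}$, $P_{k}=\Tr(\theta^{k})$ and
\begin{displaymath}
L(k)=w-1-\lfloor \log_{2}(k+1) \rfloor.
\end{displaymath}

\noindent
{\rm (i)} We have $\nu(P_{k}) \geq L(k)$ for all $k \geq 1$. Moreover,
$\nu(P_{3})=w-3$ and $\nu(P_{7})=w-4$.

\noindent
{\rm (ii)} Let $Q=1-2f(\theta)$, where $f \in \bbZ[X]$ has degree at most $4$. Then
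$\nu ( \Tr ( \theta^{D}Q^{-m} ) ) \geq L(D)$ for all integers $D \geq 3$ and
$m \geq 1$.
\end{lemma}

\begin{proof}
(i) It is classical that the minimal polynomial of $\eta_{1}$ is
\begin{displaymath}
\sum_{k=0}^{n} (-1)^{\lfloor (n-k)/2 \rfloor}
\binom{\lfloor (n+k)/2 \rfloor}{k} X^{k}.
\end{displaymath}
So, for $k \geq 1$, the $k$-th elementary symmetric function of the conjugates of
$\theta$ is $e_{k}=\pm \binom{A+l}{k}$, where $l=\lfloor (k-1)/2 \rfloor$. (Both
sides vanish for $k>n$.) Writing out the binomial coefficients gives
\begin{equation}
\label{eq:ek}
\binom{k-1}{l} \, ke_{k}=\pm A \binom{A+l}{l}\binom{A-1}{k-1-l}.
\end{equation}
The coefficient $\binom{k-1}{l}$ equals $\binom{2l}{l}$ or
$\binom{2l}{l}(2l+1)/(l+1)$. Its valuation is therefore at most
$S(l) \leq \log_{2}(l+1) \leq \log_{2}(k+1)-1$. Since $\nu(A)=w-2$, we get
$\nu(ke_{k}) \geq L(k)$. The function $L$ is non-increasing, so the inequality for
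$P_{k}$ follows by induction from Newton's identity
\begin{displaymath}
P_{k}=(-1)^{k-1}ke_{k}+\sum_{i=1}^{k-1} (-1)^{i-1}e_{i}P_{k-i}.
\end{displaymath}

For $k=3$ and $k=7$, the coefficient $\binom{k-1}{l}$ is $2$ and $20$ respectively.
The two binomial coefficients on the right of (\ref{eq:ek}) are then odd, because
$4 \mid A$. So $\nu(ke_{k})=L(k)$. As $L(k-1)>L(k)$ for these $k$, Newton's identity
gives $\nu(P_{k})=L(k)$.

(ii) In $R$ we have
\begin{displaymath}
\theta^{D}Q^{-m}=\sum_{l=0}^{\infty} \binom{m+l-1}{l} 2^{l}\theta^{D}f(\theta)^{l}.
\end{displaymath}
By (i), the trace of the $l$-th term has valuation at least $l+L(D+4l)$. This is at
least $L(D)$, since $D+4l+1 \leq 2^{l}(D+1)$.
\end{proof}

\begin{lemma}
\label{lem:T01}
If $w \geq 4$, then $\nu ( \Tr ( \eta_{1}^{-1}\eta_{4}^{-3} ) )=w-4$.
\end{lemma}

\begin{proof}
Put
$\lambda_{k}=\eta_{k}+\eta_{k+1}+\eta_{k+2}+\eta_{k+3}
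=\eta_{1}(\eta_{k+1}+\eta_{k+2})$.
We substitute (\ref{eq:inverse}) for $\eta_{1}^{-1}$ and apply $\sigma_{4}^{-1}$. As
$4 \mid A$, this gives
\begin{equation}
\label{eq:blocks}
\Tr \left( \eta_{1}^{-1}\eta_{4}^{-3} \right)
=\sum_{k=A}^{2A-1} \Tr \left( \eta_{k}\theta^{3} \right)
=\sum_{\substack{A \leq k<2A \\ 4 \mid k}} \Tr \left( \lambda_{k}\theta^{3} \right).
\end{equation}

Let $0<j<p$. By (\ref{eq:inverse}) and (\ref{eq:orth}), $\Tr(\eta_{j}\theta)$ equals
$p-2A$ if $j \equiv 1,2 \bmod 4$, and $-2A$ otherwise. Hence
\begin{displaymath}
(\lambda_{k+4}-\lambda_{k})\theta^{3}
=(\eta_{k+4}+\eta_{k+5}-\eta_{k+2}-\eta_{k+3})\theta
\end{displaymath}
has trace zero whenever $4 \mid k$ and $0 \leq k<p-5$. Each of the $A/4$ terms of
the last sum in (\ref{eq:blocks}) is therefore equal to
\begin{displaymath}
\Tr(\lambda_{0}\theta^{3})=\Tr(\theta+1-2\theta^{2})=P_{1}+n-2P_{2}.
\end{displaymath}
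This number is odd, since $P_{1}=-A$ is even and $n$ is odd. Finally,
$\nu(A/4)=w-4$.
\end{proof}

\section{Proof Of Theorem~\ref{thm:A}}

By Theorem~\ref{thm:TV}, we may assume that $p \equiv 3 \bmod 4$ and $p \geq 7$. We
first see what the coefficient $a_{0}$ alone tells us about (\ref{eq:series}). This
proves part~(a) unless $p \equiv 15 \bmod 16$, in which case we need $a_{1}$ as well.

\vspace{3.0mm}

\begin{center}
3.1. {\sc A Parity Criterion}
\end{center}

\begin{theorem}
\label{thm:crit}
Let $p \geq 7$ be a prime with $p \equiv 3 \bmod 4$, and suppose that $c(g)$ is odd
for some suitable $g$.

\noindent
{\rm (i)} There is at most one $t \geq 1$ for which $V_{p}(t)$ is a square, and
such a $t$ is odd.

\noindent
{\rm (ii)} There is no such $t$ if $p \equiv 3 \bmod 8$, or if $c(g')$ is even for
another suitable $g'$.
\end{theorem}

\begin{proof}
(i) Suppose that $V_{p}(t)$ is a square. By (\ref{eq:ak}) and
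Lemma~\ref{lem:first}, the sum $\sum a_{k}s^{k}$ is odd. So the left-hand side of
(\ref{eq:series}) is not zero, and $t$ must be odd. The $a_{k}$ are the same for
all odd $t$. If $F(X)=\sum a_{k}X^{k+1}$ and $s \neq s'$ are even, then
$(F(s)-F(s'))/(s-s') \equiv a_{0} \bmod 2$. Hence (\ref{eq:series}) holds for at most
one $s$.

(ii) If $p \equiv 3 \bmod 8$, then Lemma~\ref{lem:descent}(ii) excludes odd $t$. In
the other case, (\ref{eq:series}) gives $\nu(4s)=w$ when applied with $g$, but
$\nu(4s)<w$ when applied with $g'$.
\end{proof}

Assume now that condition~(a) holds. Then every power of $2$ which is not
$\pm 1 \bmod p$ is suitable. This includes $2$ and $4$, and also $8$ if $p>7$. From
the definition,
\begin{displaymath}
c(4)=\left\lfloor \frac{7p}{16} \right\rfloor-\left\lfloor \frac{5p}{16} \right\rfloor,
\hspace{5mm}
c(8)=\left\lfloor \frac{11p}{32} \right\rfloor-\left\lfloor \frac{9p}{32} \right\rfloor
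+\left\lfloor \frac{15p}{32} \right\rfloor-\left\lfloor \frac{13p}{32} \right\rfloor.
\end{displaymath}

The first expression equals $1$ for $p=3,7,11$ and grows by $2$ when $p$ grows by
$16$. So $c(4)$ is odd unless $p \equiv 15 \bmod 16$. The second equals $2$ for
$p=7,23$ and grows by $4$ when $p$ grows by $32$. So $c(8)$ is even if
$p \equiv 7 \bmod 16$.

Theorem~\ref{thm:crit}(ii) now shows that $V_{p}(t)$ is never a square if $p>7$ and
$p \not\equiv 15 \bmod 16$. For $p=7$, Theorem~\ref{thm:crit}(i) shows that $t=1$ is
the only solution.

\vspace{3.0mm}

\begin{center}
3.2. {\sc The Primes $p \equiv 15 \bmod 16$}
\end{center}

\vspace{3.0mm}

We continue to assume~(a). Let $w \geq 4$ and suppose that $V_{p}(t)$ is a square.

If $t$ is even, we take $g=4$ and $Q=1-4\theta^{2}+2\theta^{4}$. Then
$\eta_{4}=Q\theta^{-4}$, and so
\begin{displaymath}
T_{ij}=\Tr \left( \theta^{2i+8j+5}Q^{-2j-1} \right).
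\end{displaymath}
If $t$ is odd, we take $g=2$ and $Q=1-4\theta^{2}$. Then
$\mu_{1}^{2}=Q\theta^{-2}$ and $\mu_{2}=\mu_{1}\theta^{-1}$, and so
\begin{displaymath}
T_{ij}=\Tr \left( \theta^{2i+4j+3}Q^{-i-j-1} \right).
\end{displaymath}

In both cases, Lemma~\ref{lem:powers}(ii) gives $\nu(T_{ij}) \geq L(8k+5)$, where
$k=i+j$. For $k \geq 3$ we have $8k+6<2^{k+2}$, and (\ref{eq:ak}) gives
$\nu(a_{k}) \geq w-2-k$. The same bound holds for $k=2$, because $L(21)=w-5$ and
$3a_{2}=6T_{20}+4T_{11}+6T_{02}$. As $s$ is even, it follows that
\begin{equation}
\label{eq:trunc}
\sum_{k=0}^{\infty} a_{k}s^{k} \equiv a_{0}+a_{1}s \bmod 2^{w-2}.
\end{equation}

Suppose first that $t$ is even. Here $c(4)=(p+1)/8$, so Lemma~\ref{lem:first} gives
$a_{0}=-(p+1)/8$, which has valuation $w-3$. Next,
\begin{displaymath}
T_{10}=P_{7}+4\Tr(\theta^{9}Q^{-1})-2\Tr(\theta^{11}Q^{-1}).
\end{displaymath}
Since $L(9)=L(11)=w-4$, Lemma~\ref{lem:powers} shows that $\nu(T_{10})=w-4$. By
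Lemma~\ref{lem:T01}, also $\nu(T_{01})=w-4$. Hence $\nu(a_{1}) \geq w-3$, and the sum
in (\ref{eq:trunc}) has valuation exactly $w-3$. In particular it is not zero,
contrary to Lemma~\ref{lem:series}.

Suppose now that $t$ is odd. We have $T_{10}=\Tr(\theta^{5}Q^{-2})$,
\begin{displaymath}
T_{00}=P_{3}+4\Tr(\theta^{5}Q^{-1})
\hspace{3mm} \mbox{and} \hspace{3mm}
T_{01}=P_{7}+8\Tr(\theta^{9}Q^{-2})-16\Tr(\theta^{11}Q^{-2}).
\end{displaymath}
By Lemma~\ref{lem:powers}, $\nu(T_{10}) \geq w-3$, $\nu(T_{00})=w-3$ and
$\nu(T_{01})=w-4$. Thus $\nu(a_{0})=w-3$ and $\nu(a_{1})=w-4$.

If $\nu(s)=1$, then $a_{0}$ and $a_{1}s$ both have valuation $w-3$, so the sum in
(\ref{eq:trunc}) has valuation at least $w-2$, while $\nu(4s)=3$. If
$\nu(s) \geq 2$, then this sum has valuation at least $w-3$, while $\nu(4s) \geq 4$.
Either way, the left-hand side of (\ref{eq:series}) has valuation at least $w+1$.
The right-hand side has valuation $w$. This contradiction completes the proof of
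part~(a).

\vspace{3.0mm}

\begin{center}
3.3. {\sc The Primes Below $1000$}
\end{center}

\vspace{3.0mm}

The $2$-part of $h_{p}^{+}$ has been computed for $p<10000$; see Cornacchia
\cite{Corn1, Corn2} and the Main Table of Schoof \cite{Schoof}. We use the
following part of these results. Among the primes $p \equiv 3 \bmod 4$ below
$1000$, the $2$-part is $4$ for $p=163$, $547$ and $607$, it is $8$ for $p=491$ and
$827$, and it is $1$ otherwise. By part~(a), only these five primes remain.

The automorphism $\sigma_{2}$ acts on $\Cl/\Cl^{2}$ with odd order dividing $n$. For
the first three primes this order also divides $|{\rm GL}_{2}({\mathbb F}_{2})|=6$,
so $\sigma_{2}^{3}$ acts trivially. For the other two it divides
$|{\rm GL}_{3}({\mathbb F}_{2})|=168$ and $3 \nmid n$, so $\sigma_{2}^{7}$ acts
trivially. Each $g$ in the table below is therefore suitable.

If $g \equiv \pm g_{2}/g_{1} \bmod p$, then $c(g)$ is the number of $k$ between $1$
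and $n$ for which $\cos(2\pi g_{1}k/p)$ and $\cos(2\pi g_{2}k/p)$ are both negative.
These are the $k$ for which $k/p$ lies in one of the intervals shown.

\begin{displaymath}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|l|l|r}
p & g \bmod p & \mbox{intervals} & c(g) \\ \hline
163 & 2^{3} & (\frac{9}{32},\frac{11}{32}),\ (\frac{13}{32},\frac{15}{32}) & 21 \\
491 & 2^{77} \equiv -12 &
(\frac{13}{48},\frac{15}{48}),\ (\frac{17}{48},\frac{19}{48}),\
(\frac{21}{48},\frac{23}{48}) & 63 \\
547 & 2^{3} & (\frac{9}{32},\frac{11}{32}),\ (\frac{13}{32},\frac{15}{32}) & 69 \\
607 & 2^{3} & (\frac{9}{32},\frac{11}{32}),\ (\frac{13}{32},\frac{15}{32}) & 76 \\
607 & 2^{12} \equiv -5/4 &
(\frac{1}{16},\frac{3}{20}),\ (\frac{5}{16},\frac{7}{20}) & 77 \\
827 & 2^{168} \equiv 13/2 &
(\frac{1}{8},\frac{7}{52}),\ (\frac{9}{52},\frac{11}{52}),\
(\frac{13}{52},\frac{15}{52}),\ (\frac{17}{52},\frac{19}{52}) & 103
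\end{array}
\end{displaymath}

The primes $163$, $491$, $547$ and $827$ are congruent to $3$ modulo $8$ and each has
an odd $c(g)$. For $607$ both parities occur. So Theorem~\ref{thm:crit}(ii) applies
to all five, and part~(b) is proved.

\section{Proof Of Theorem~\ref{thm:B}}

Bennett and Walsh \cite{BW} proved that (\ref{eq:main}) has at most one solution when
$d>1$ is a square. So $d$ is not a square.

Let $(u,v)$ be the least solution in positive integers of $bX^{2}+1=dY^{2}$, and put
$\tau=u\sqrt{b}+v\sqrt{d}$. We use two known facts, both recalled in
\cite[Section~2]{Akh}. First, the positive solutions of this quadratic equation are
given by $X\sqrt{b}+Y\sqrt{d}=\tau^{k}$ with $k \geq 1$ odd. Second, if one of these
values of $Y$ is a square, then so is $v$ (\cite[Proposition~2.1]{Akh}).

Thus $(u,\sqrt{v})$ is the least solution of (\ref{eq:main}). As there are at most
two solutions \cite[Theorem~1.1]{Akh}, we have $(u,v)=(x_{1},y_{1}^{2})$. Put
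$t=bx_{1}^{2}$. Then $t+1=dy_{1}^{4}$ and $\tau=\sqrt{t}+\sqrt{t+1}$. The second
solution corresponds to $\tau^{p}$ for some odd integer $p>1$, and
\begin{displaymath}
{\left( \frac{y_{2}}{y_{1}} \right)}^{2}
=\frac{\tau^{p}+\tau^{-p}}{\tau+\tau^{-1}}=V_{p}(t).
\end{displaymath}
So the integer $V_{p}(t)$ is a square.

If $p=3$, then $4t+1=(2m+1)^{2}$ for an integer $m$, which is case~(i). If $p>3$,
then $p$ is a prime congruent to $3$ modulo $4$, by Theorem~\ref{thm:TV}. When
$(p,t)=(7,1)$, we have $bx_{1}^{2}=1$ and $dy_{1}^{4}=2$, which is case~(ii).
Otherwise Theorem~\ref{thm:A} shows that $p$ satisfies neither (a) nor (b), and we
are in case~(iii).

\end{document}
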